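\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Emin}{E_{\mathrm{min}}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1 (#2).}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{An elementary proof of well-posedness and Wasserstein contraction for a parabolic moving-boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Portegies and Peletier that a one-dimensional model of crystal dissolution and precipitation has weak solutions, and that these contract in the Wasserstein metric. After two integrations in space the equation becomes monotone, and uniqueness follows from one integration by parts. Existence and contraction are inherited from a system of ordinary differential equations that satisfies the weak formulation without an error term. The proof does not use Kantorovich duality, minimizing movements, or the theory of gradient flows in metric spaces. It also shows that uniqueness holds without an energy bound, and it covers initial data of infinite energy.
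\end{abstract}

\section{Introduction}

\subsection{Wasserstein methods for moving boundaries}

The interpretation of diffusion as a gradient flow in the Wasserstein metric~\cite{JKO,Otto,AGS} supplies both a construction of solutions and, for suitably convex energies, a contraction estimate. Portegies and Peletier~\cite{PP} showed that it also applies to a problem with moving boundaries, provided that each boundary point is given a point mass. Their approach has since been adapted to a corrosion model~\cite{MVZ}.

The solutions in~\cite{PP} are only assumed to be measurable in time, and much of the work there goes into proving contraction in so large a class. In this paper we separate the two issues. We prove uniqueness in the large class by an argument in which the Wasserstein metric plays no role. It then suffices to prove contraction for solutions of our own construction, and this reduces to a calculation in finite dimensions.

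\subsection{The one-dimensional problem}

A fluid occupies an interval $[L(t),R(t)]$ between two crystals, and $\rho$ is the volume fraction of water in the fluid. For given constants $\alpha,\beta>0$ the model reads
\begin{subequations}\label{eq:strong}
\begin{alignat}{2}
&\rho_t=\rho_{xx} &\qquad&\text{for } L(t)<x<R(t),\\
&\rho_x=-\rho L',\quad \beta L'=\alpha-\rho &&\text{at } x=L(t),\\
&\rho_x=-\rho R',\quad \beta R'=\rho-\alpha &&\text{at } x=R(t).
\end{alignat}
\end{subequations}
See~\cite{PP,vNP} for the physical background.

By a \emph{state} we mean a triplet $(\rho,L,R)$ with $L<R$, $0\le\rho\in L^1(\R)$ and $\supp\rho\subset[L,R]$. As in~\cite{PP}, we identify a state with the measure
\[
\mu=\rho\Leb+\beta\delta_L+\beta\delta_R ,
\]
from which the triplet can be recovered; here $\Leb$ is Lebesgue measure. To a state we attach two functions and an energy:
\[
\chi:=\mathbf 1_{[L,R]},\qquad p:=\rho-\alpha\chi,\qquad
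E(\mu):=\int\rho\log\rho+\alpha(R-L)\in(-\infty,\infty].
\]

\subsection{Weak solutions}

The weak form of~\eqref{eq:strong} found in~\cite{PP} amounts to the single equation $\mu_t=p_{xx}$ on the whole line.

\begin{Definition}\label{de:weak}
Let $\mu(t)=(\rho(t),L(t),R(t))$, $t\ge0$, be states with $\rho\in L^\infty(\R^+;L^1(\R))$ and $L,R$ measurable. We call $\mu$ a \emph{distributional solution} with initial datum $\mu_0=\mu(0)$ if
\begin{equation}\label{eq:weak}
\int\xi(0,\cdot)\,d\mu_0+\int_0^\infty\Bigl(\int\xi_t\,d\mu(t)+\int\xi_{xx}\,p(t)\,dx\Bigr)dt=0
\qquad\text{for all }\xi\in C_c^\infty(\R^2).
\end{equation}
We call it a \emph{weak solution} if in addition $\esssup_{t>0}E(\mu(t))<\infty$.
\end{Definition}

Since $\int\xi_{xx}\chi\,dx=\xi_x(t,R)-\xi_x(t,L)$, these weak solutions are exactly those of~\cite[Definition~1.1]{PP}.

\subsection{Main results and layout of the paper}

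We write $W_2$ for the quadratic Wasserstein distance.

\begin{Theorem}\label{th:main}
Let $\mu_0=(\rho_0,L_0,R_0)$ be a state with $\int\rho_0>0$.
\begin{itemize}
\item There exists a $W_2$-continuous distributional solution $\mu$ with initial datum $\mu_0$. Every distributional solution with this datum coincides with $\mu$ for almost all $t$. The solution $\mu$ is a weak solution if and only if $E(\mu_0)<\infty$.
\item If $\tilde\mu$ is the $W_2$-continuous solution for a second datum of the same mass, then $t\mapsto W_2(\mu(t),\tilde\mu(t))$ is non-increasing on $[0,\infty)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
This contains the main theorem of~\cite{PP} (Theorem~1.6 there, made precise as Theorems~3.1 and~4.1). In particular, every weak solution has a $W_2$-continuous representative, and any two of these with the same mass contract. The statement in the introduction of~\cite{PP} mentions neither positive mass nor finite initial energy. Both enter there through the state space, on which $\int\rho=1$ and $E$ is treated as real-valued. Both are also necessary for a weak solution to exist, by Remark~\ref{rem:zeromass} and by the theorem above. For data of infinite energy our solution satisfies the energy bound on $[\delta,\infty)$ for every $\delta>0$.
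\end{Remark}

Section~\ref{sec:notation} collects the few facts about $E$ and $W_2$ that we need. Uniqueness is proved in Section~\ref{sec:uniqueness}, and existence and contraction in Section~\ref{sec:existence}.

\subsection{Discussion}

The only earlier proofs of the theorem known to us are those in~\cite{PP}. There, contraction requires a time-continuity result for weak solutions, a Kantorovich potential regular enough to serve as a test function, displacement convexity, an evolution variational inequality, and a doubling of the time variable. Existence is obtained from minimizing movements, either directly or through~\cite{AGS}. None of these steps occurs below, and we use no lemma from~\cite{PP}. Beyond standard real analysis we rely only on the two facts (W1) and (W2) in Section~\ref{sec:notation}. The measure $\mu$, the energy and the weak formulation are of course taken from~\cite{PP}.

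\textbf{Uniqueness.}
Integrating an equation to expose its monotonicity is an old device, familiar from Brezis' $H^{-1}$ method~\cite{Brezis} and from Duvaut's transformation of the Stefan problem~\cite{Duvaut}. For the present problem it is noted in~\cite{PP}, with credit to V\'azquez, that one integration of $\rho$ leads to a problem of Stefan type. We integrate twice, and we include the point masses. The comparison of the resulting potentials, for measures of equal mass and first moment, is standard in the Skorokhod embedding problem~\cite{CW}, and has been used for the supercooled Stefan problem~\cite{CKM}. What appears to be new is Lemma~\ref{lemma:monotone}, by which the diffusion term and the boundary term are \emph{each} monotone with respect to the potential.

\textbf{The particle system.}
Lagrangian schemes for one-dimensional diffusion go back to MacCamy and Socolovsky~\cite{MS} and Russo~\cite{Russo}. Gosse and Toscani~\cite{GT} and Matthes and Osberger~\cite{MO} proved Wasserstein contraction for such schemes. We use a scheme of this kind, continuous in time, in which the two outer particles are free and carry an additional mass $\beta$. Jourdain and Reygner~\cite{JR} combined a uniqueness theorem with a stochastic particle approximation to obtain contraction for a quasilinear equation, and our overall strategy is the same.

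\section{Energy and metric}\label{sec:notation}

Fix $M>0$, and let $G$ be the set of states with $\int\rho=M$. For compactly supported measures $\mu,\nu$ of equal mass, $W_2^2(\mu,\nu)$ is the infimum of $\int(x-y)^2\,d\gamma$ over all measures $\gamma$ on $\R^2$ with marginals $\mu$ and $\nu$. We recall two standard properties~\cite[Theorems~2.18 and~7.12]{Villani}.
\begin{itemize}
\item[(W1)] If $x_0<\dots<x_N$, $y_0<\dots<y_N$ and $m_j>0$, then
\[
W_2^2\Bigl(\sum_j m_j\delta_{x_j},\sum_j m_j\delta_{y_j}\Bigr)=\sum_j m_j(x_j-y_j)^2 .
\]
\item[(W2)] On the measures of a given mass on a compact interval, $W_2$ metrizes weak-$*$ convergence. In particular these measures form a compact metric space.
\end{itemize}

\begin{Lemma}\label{lemma:closed}
Let $\mu_n=(\rho_n,L_n,R_n)\in G$ be supported in a fixed compact interval $K$, with $\sup_nE(\mu_n)<\infty$ and $W_2(\mu_n,\mu)\to0$. Then $\mu=(\rho,L,R)\in G$, $L_n\to L$, $R_n\to R$, $\rho_n\rightharpoonup\rho$ weakly in $L^1$, and $E(\mu)\le\liminf_n E(\mu_n)$.
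\end{Lemma}

\begin{proof}
The bound on $\int\rho_n\log\rho_n$ makes $(\rho_n)$ uniformly integrable. By the Dunford--Pettis theorem, every subsequence has a further subsequence along which $\rho_n\rightharpoonup\rho$, $L_n\to L$ and $R_n\to R$. Then $\mu=\rho\Leb+\beta\delta_L+\beta\delta_R$, where $\rho\ge0$ has mass $M$ and vanishes outside $[L,R]$. Hence $L<R$ and $\mu\in G$. Since $\mu$ determines the triplet, the whole sequence converges. Finally, $\int\rho\log\rho$ is convex and, by Fatou's lemma, lower semicontinuous on the non-negative functions in $L^1(K)$. It is therefore weakly lower semicontinuous.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{Theorem}\label{th:uniqueness}
Two distributional solutions with the same initial datum coincide for almost all $t>0$.
\end{Theorem}

The proof rests on two lemmas about the \emph{potential} of a state,
\[
U_\mu(x):=\int(x-y)_+\,d\mu(y).
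\]
This is a Lipschitz function with $U_\mu'(x)=\mu((-\infty,x])$ almost everywhere, so that $U_\mu''=\mu$. It equals $0$ for $x\le L$, and it equals $\int(x-y)\,d\mu(y)$ for $x\ge R$. The first lemma says that $\mu_t=p_{xx}$ integrates to $U_t=p$.

\begin{Lemma}\label{lemma:potential}
Let $\mu$ be a distributional solution. For almost all $t>0$, the measure $\mu(t)$ has the same mass and first moment as $\mu_0$, and
\begin{equation}\label{eq:potential}
U_{\mu(t)}(x)-U_{\mu_0}(x)=\int_0^tp(s,x)\,ds\qquad\text{for almost all }x.
\end{equation}
\end{Lemma}

\begin{proof}
Call the right-hand side $P(t,x)$. Taking $\xi=\psi(t)\zeta(x)$ in~\eqref{eq:weak}, we find for each $\zeta\in C_c^\infty(\R)$ that
\[
\int\zeta\,d(\mu(t)-\mu_0)=\int\zeta''(x)P(t,x)\,dx\qquad\text{for almost all }t.
\]
Let $\zeta$ run through a countable $C^2$-dense subset of $C_c^\infty((-k,k))$, for each integer $k$. It follows that for almost all $t$ the identity holds for every $\zeta$. Fix such a $t$. Then
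\[
U_{\mu(t)}-U_{\mu_0}=P(t,\cdot)+a\qquad\text{almost everywhere, with $a$ affine.}
\]
Now $\int_0^t\rho(s,\cdot)\,ds$ is integrable, and $\int_0^t\chi(s,x)\,ds\to0$ as $|x|\to\infty$ by dominated convergence. So $P(t,\cdot)$ cannot agree with a non-zero affine function on a half-line. Near $-\infty$ we have $P(t,\cdot)=-a$, hence $a=0$. Near $+\infty$ we then have $P(t,x)=\int(x-y)\,d(\mu(t)-\mu_0)(y)$. This affine function must vanish as well, which gives the two conservation laws.
\end{proof}

\begin{Lemma}\label{lemma:monotone}
Let $\mu^1,\mu^2$ be states with the same mass and first moment, and set $w:=U_{\mu^1}-U_{\mu^2}$. Then
\[
(\chi^1-\chi^2)\tanh w\ge0\quad\text{on }\R,\qquad\text{and}\qquad\int(\rho^1-\rho^2)\tanh w\,dx\le0 .
\]
\end{Lemma}

\begin{proof}
The function $A(x):=\int(x-y)\,d\mu^i(y)$ does not depend on $i$. We have $U_{\mu^i}\ge\max\{A,0\}$ everywhere, with equality outside $[L^i,R^i]$. Thus $w\ge0$ where $\chi^2=0$, and $w\le0$ where $\chi^1=0$. This proves the first inequality, and shows that $w$ has compact support.

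For the second, let $M$ be the common mass of $\rho^1$ and $\rho^2$, and let $F^i(x):=\mu^i((-\infty,x])$. Since the point masses sit at the two ends of the support,
\[
\int_{-\infty}^x\rho^i=\Phi(F^i(x)),\qquad\text{where }\Phi(z):=\min\{(z-\beta)_+,M\}.
\]
As $\Phi$ is non-decreasing and $w'=F^1-F^2$, integration by parts gives
\[
\int(\rho^1-\rho^2)\tanh w\,dx=-\int\frac{\bigl(\Phi(F^1)-\Phi(F^2)\bigr)(F^1-F^2)}{\cosh^2w}\,dx\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniqueness}]
Let $\mu^1,\mu^2$ be the two solutions, and put $w(t,x):=\int_0^t(p^1-p^2)(s,x)\,ds$. By Lemma~\ref{lemma:potential}, for almost all $s$ the states $\mu^1(s),\mu^2(s)$ satisfy the hypotheses of Lemma~\ref{lemma:monotone}, and $w(s,\cdot)=U_{\mu^1(s)}-U_{\mu^2(s)}$ almost everywhere. For almost all $x$ the function $w(\cdot,x)$ is locally absolutely continuous. The chain rule and the first inequality of Lemma~\ref{lemma:monotone} therefore give
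\[
0\le\log\cosh w(t,x)=\int_0^t(p^1-p^2)\tanh w\,ds\le\int_0^t(\rho^1-\rho^2)\tanh w\,ds .
\]
The last integrand belongs to $L^1((0,t)\times\R)$. By Fubini's theorem and the second inequality of Lemma~\ref{lemma:monotone}, the integral of the right-hand side over $x$ is non-positive. Hence $w(t,\cdot)=0$ almost everywhere, and $\mu^1(t)-\mu^2(t)=w_{xx}(t,\cdot)=0$ for almost all $t$.
\end{proof}

\begin{Remark}\label{rem:zeromass}
If $\rho_0=0$, there is no solution for all time. Indeed, Lemma~\ref{lemma:potential} then gives $\rho=0$ and $L+R=L_0+R_0$ for almost all $t$. Integrating~\eqref{eq:potential} over $x$ shows that $\ell=R-L$ satisfies $\beta\ell(t)^2=\beta\ell(0)^2-4\alpha\int_0^t\ell$. So $\ell$ decreases at the rate $2\alpha/\beta$ and reaches zero in finite time.
\end{Remark}

\section{Existence of solutions and contraction}\label{sec:existence}

Set $\Emin:=M(1+\log\alpha)$.

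\begin{Theorem}\label{th:existence}
To each $\mu_0\in G$ there corresponds a $W_2$-continuous distributional solution $\mu:[0,\infty)\to G$ with initial datum $\mu_0$. It is supported in a fixed compact interval, and for some $C=C(\alpha,\beta,M,L_0,R_0)$ it satisfies
\begin{equation}\label{eq:energy}
E(\mu(t))\le\min\{E(\mu_0),\,\Emin+C/t\}\qquad\text{for all }t>0.
\end{equation}
For any two such solutions, $t\mapsto W_2(\mu(t),\tilde\mu(t))$ is non-increasing on $[0,\infty)$.
\end{Theorem}

We divide the construction into three steps.

\step1{Particle system}
Let $N\ge1$ and $h:=M/N$. Consider particles $X_0<\dots<X_N$ with masses
\[
m_0=m_N:=\beta+h/2,\qquad m_1=\dots=m_{N-1}:=h,
\]
and write $\|a\|^2:=\sum_jm_ja_j^2$ for $a\in\R^{N+1}$. For $1\le j\le N$ put $\ell_j:=X_j-X_{j-1}$ and $p_j:=h/\ell_j-\alpha$, and put $p_0=p_{N+1}:=0$. The particles move according to
\begin{equation}\label{eq:ode}
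m_jX_j'=p_j-p_{j+1},\qquad j=0,\dots,N.
\end{equation}
A configuration $X$ defines two measures of mass $M+2\beta$:
\[
\nu_X:=\sum_jm_j\delta_{X_j}\qquad\text{and}\qquad
\mu_X:=(\rho_X,X_0,X_N)\in G,\quad\text{where }\rho_X:=h/\ell_j\text{ on }(X_{j-1},X_j).
\]
The function $p_X$ attached to the state $\mu_X$ equals $p_j$ on the cell $(X_{j-1},X_j)$. Let $Y$ be the configuration $Y_j:=jh/\alpha$.

\begin{Lemma}\label{lemma:ode}
For every strictly increasing initial configuration, \eqref{eq:ode} has a strictly increasing solution $X(t)$ for all $t\ge0$, with the following properties.
\begin{enumerate}
\item\label{ode:weak} For every smooth function $\xi(t,x)$,
\[
\frac d{dt}\int\xi\,d\nu_X=\int\xi_t\,d\nu_X+\int\xi_{xx}\,p_X\,dx .
\]
\item\label{ode:contraction} If $\tilde X$ is a second solution, then $\|X(t)-\tilde X(t)\|$ is non-increasing.
\item\label{ode:energy} The energy $E(\mu_{X(t)})$ is non-increasing and at least $\Emin$, and
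\[
\|X(t)-Y\|^2+2t\bigl(E(\mu_{X(t)})-\Emin\bigr)\le\|X(0)-Y\|^2 .
\]
\end{enumerate}
\end{Lemma}

\step2{Approximate solutions}
Given $\mu_0\in G$, choose $L_0=X_0(0)<\dots<X_N(0)=R_0$ such that $\rho_0$ has mass $h$ in each cell. This is possible because the primitive of $\rho_0$ is continuous. Write $\mu^N(t)$, $\nu^N(t)$ and $p^N(t)$ for $\mu_{X(t)}$, $\nu_{X(t)}$ and $p_{X(t)}$.

\begin{Lemma}\label{lemma:bounds}
There are a compact interval $K$ and a constant $C$, independent of $N$, such that the particles stay in $K$, each $\mu^N$ satisfies~\eqref{eq:energy}, and
\[
W_2^2(\mu^N(t),\nu^N(t))\le h|K|^2\quad\text{for all }t\ge0,\qquad W_2^2(\mu_0,\nu^N(0))\le h|K|^2 .
\]
\end{Lemma}

\step3{Convergence}
\begin{Lemma}\label{lemma:limit}
Every sequence $N\to\infty$ has a subsequence along which $W_2(\nu^N(t),\mu(t))\to0$ for all $t\ge0$. Here $\mu:[0,\infty)\to G$ is a $W_2$-continuous distributional solution with initial datum $\mu_0$, which is supported in $K$ and satisfies~\eqref{eq:energy}.
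\end{Lemma}

\subsection{Proof of Lemma~\ref{lemma:ode}}

The right-hand side of~\eqref{eq:ode} is smooth on the open set of strictly increasing configurations, so a local solution exists. Summation by parts gives
\begin{equation}\label{eq:sbp}
\sum_{j=0}^Nm_ja_jX_j'=\sum_{j=1}^Np_j(a_j-a_{j-1})\qquad\text{for all }a\in\R^{N+1},
\end{equation}
and each assertion follows from a choice of $a$. Note that
\[
E(\mu_X)=\sum_{j=1}^Ne(\ell_j),\qquad\text{where }e(\ell):=h\log(h/\ell)+\alpha\ell,\qquad\text{and}\quad p_j=-e'(\ell_j).
\]
The function $e$ is convex, tends to $\infty$ at $0$ and at $\infty$, and has its minimum $\Emin/N$ at $h/\alpha$.

The choice $a=X'$ gives $\frac d{dt}E(\mu_X)=-\|X'\|^2\le0$. The gaps $\ell_j$ therefore remain in a compact subset of $(0,\infty)$. Hence $X'$ is bounded and the solution is global.

For $a_j=\xi_x(t,X_j)$, the right-hand side of~\eqref{eq:sbp} equals $\int\xi_{xx}p_X\,dx$. This is part~\ref{ode:weak}.

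Taking $a=X-\tilde X$ in~\eqref{eq:sbp} for both solutions and subtracting, we obtain part~\ref{ode:contraction}:
\[
\frac12\frac d{dt}\|X-\tilde X\|^2=\sum_{j=1}^N\Bigl(\frac h{\ell_j}-\frac h{\tilde\ell_j}\Bigr)(\ell_j-\tilde\ell_j)\le0 .
\]

Finally, the choice $a=X-Y$ and the convexity of $e$ give
\[
\frac12\frac d{dt}\|X-Y\|^2=\sum_{j=1}^Ne'(\ell_j)\Bigl(\frac h\alpha-\ell_j\Bigr)\le\Emin-E(\mu_X).
\]
Since the energy is non-increasing, integration over $(0,t)$ yields part~\ref{ode:energy}.\qed

\subsection{Proof of Lemma~\ref{lemma:bounds}}

We have $\|X(0)-Y\|^2\le(M+2\beta)(|L_0|+|R_0|+M/\alpha)^2=:2C$. As $m_0,m_N\ge\beta$, part~\ref{ode:energy} of Lemma~\ref{lemma:ode} bounds the two outer particles, and hence all particles, uniformly in $t$ and $N$. The same part gives~\eqref{eq:energy}, because $E(\mu^N(0))\le E(\mu_0)$ by Jensen's inequality on each cell.

Moving half of the mass of each cell to each of its two endpoints turns $\mu^N(t)$ into $\nu^N(t)$, and $\mu_0$ into $\nu^N(0)$. In both cases the cost is at most $h\sum_j\ell_j^2\le h|K|^2$.\qed

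\subsection{Proof of Lemma~\ref{lemma:limit}}

Since $\|p^N(t)\|_{L^1}\le M+\alpha|K|$, part~\ref{ode:weak} of Lemma~\ref{lemma:ode} shows that each moment $\int x^k\,d\nu^N(t)$ is Lipschitz in $t$, uniformly in $N$. By the Arzel\`a--Ascoli theorem and a diagonal argument, all moments converge locally uniformly in $t$ along a subsequence. Polynomials are dense in $C(K)$, so by (W2) the measures $\nu^N(t)$ converge in $W_2$, for every $t$, to a limit $\mu(t)$ that is $W_2$-continuous in $t$. By Lemma~\ref{lemma:bounds}, $\mu(0)=\mu_0$ and $\mu^N(t)\to\mu(t)$.

For each $t>0$ the energies $E(\mu^N(t))$ are bounded, so Lemma~\ref{lemma:closed} applies. It shows that $\mu(t)=(\rho(t),L(t),R(t))\in G$, that~\eqref{eq:energy} holds, and that $p^N(t)\rightharpoonup p(t)$ weakly in $L^1$. The functions $L(t)$, $R(t)$ and $\int g\rho(t)$, for $g\in L^\infty(\R)$, are pointwise limits of continuous functions of $t>0$, and are thus measurable. As $L^1(\R)$ is separable, Pettis' theorem gives $\rho\in L^\infty(\R^+;L^1(\R))$.

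For $\xi\in C_c^\infty(\R^2)$, integrating part~\ref{ode:weak} of Lemma~\ref{lemma:ode} in time gives
\[
\int\xi(0,\cdot)\,d\nu^N(0)+\int_0^\infty\Bigl(\int\xi_t\,d\nu^N(t)+\int\xi_{xx}\,p^N(t)\,dx\Bigr)dt=0 ,
\]
and~\eqref{eq:weak} follows by dominated convergence.\qed

\subsection{Proof of Theorems~\ref{th:existence} and~\ref{th:main}}

Lemma~\ref{lemma:limit} provides the solution. By Theorem~\ref{th:uniqueness} and continuity, it does not depend on the subsequence. Given two data in $G$, we choose a subsequence along which both approximations converge. By (W1),
\[
W_2(\mu(t),\tilde\mu(t))=\lim_NW_2(\nu^N(t),\tilde\nu^N(t))=\lim_N\|X(t)-\tilde X(t)\|\qquad\text{for all }t\ge0 .
\]
By part~\ref{ode:contraction} of Lemma~\ref{lemma:ode}, this is a pointwise limit of non-increasing functions, and so it is non-increasing. This proves Theorem~\ref{th:existence}.

Theorems~\ref{th:uniqueness} and~\ref{th:existence}, with $M=\int\rho_0$, contain all of Theorem~\ref{th:main} except the criterion for $\mu$ to be a weak solution. If $E(\mu_0)<\infty$, then $\mu$ is a weak solution by~\eqref{eq:energy}. Conversely, if $\mu$ is a weak solution, then $E(\mu(t_n))$ is bounded along some sequence $t_n\downarrow0$, and Lemma~\ref{lemma:closed} gives $E(\mu_0)<\infty$.\qed

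\end{document}
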